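\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\cc}{\mathbb C}
\newcommand{\co}{\mathcal O}
\newcommand{\cm}{\mathcal M}
\newcommand{\db}{\overline\partial}

\title[Extension from algebraic subspaces of $\cc$-convex domains]{Extension with $L^q$ estimates from arbitrary algebraic subspaces of $\cc$-convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $D\subset\cc^n$ be a convex, or more generally $\cc$-convex, domain containing no complex line, and let $X$ be any algebraic subspace of $\cc^n$. For $0<q\le2$ we characterize the functions on $X\cap D$ which have a holomorphic extension in $L^q(D)$. Nothing is assumed about the boundary of $D$, the singularities of $X$ or their relative position, and the constants depend only on $n$, $q$ and the degree of the equations of $X$. For hypersurfaces, which may be analytic, the condition is expressed by divided differences. For $q=+\infty$ the characterization fails, already for a smooth quadric in a polydisc.
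\end{abstract}
\maketitle

\section{Introduction}

Which holomorphic functions on an analytic subspace $X$ of a pseudoconvex domain $D$ are restrictions of holomorphic functions belonging to $L^q(D)$? With no growth condition every function extends, by Cartan's Theorem B. With one, the answer depends on the singularities of $X$ and on the way $X$ approaches the boundary $bD$.

Much is known when $X$ is smooth. The theorem of Ohsawa and Takegoshi \cite{OT} extends $L^2$ functions from a hyperplane section of any bounded pseudoconvex domain. Bounded functions were extended by Henkin \cite{Hen} in strictly pseudoconvex domains, and by Diederich and Mazzilli \cite{DM2} and Alexandre \cite{Ale} from suitable submanifolds of convex domains of finite type. Polydiscs and analytic polyhedra are treated in \cite{HP,AAC} under general position assumptions.

Singularities change the picture: a bounded function on an algebraic hypersurface of the ball may have no $L^2$ extension \cite{DM1}. The $L^2$ theory gives sufficient conditions for subspaces defined by multiplier ideals \cite{Dem2}. Alexandre and Mazzilli obtained necessary and sufficient conditions for curves in strictly convex domains of $\cc^2$ \cite{AM1}. In \cite{AM2} they treated hypersurfaces in strictly pseudoconvex domains of $\cc^n$, assuming transversality, irreducibility along $bD$ and a restriction on the singular set. Andersson \cite{And} allowed non-reduced subspaces whose reduction is smooth and transverse and which are Cohen--Macaulay along $bD$. These last three works rely on integral formulas for strictly pseudoconvex domains. To our knowledge no characterization was available for general singular subspaces of a weakly convex domain, even a polydisc.

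We give one here for $0<q\le 2$, for every algebraic subspace of every $\cc$-convex domain.
\par\bigskip

Throughout, $D\subset\cc^n$ is a $\cc$-convex domain which contains no complex line. Recall that $\cc$-convex means that every nonempty intersection with a complex line is connected and simply connected. All convex domains have this property. We do not require $D$ to be bounded or smooth. For $\zeta\in D$ and $v\in\cc^n$ we put
$$|v|_\zeta=\inf\{1/s:\ s>0,\ \zeta+tv\in D\text{ for all }t\in\cc\text{ with }|t|<s\},$$
$$B(\zeta,r)=\{z:\ |z-\zeta|_\zeta<r\},\qquad \lambda(\zeta,z)=1+|z-\zeta|_\zeta .$$
When $D$ is smooth and strictly convex, the sets $B(\zeta,r)$, $r<1$, are comparable to the Koranyi balls used in \cite{AM1,AM2}. A Borel function $w:D\to\,]0,+\infty[$ is called \emph{$(A,N)$-tempered} if
$$w(z)\le A\,\lambda(\zeta,z)^N w(\zeta)\qquad\text{for all }\zeta,z\in D.$$
The main example is $w=1$. Nonnegative powers of the distance to $bD$ are also tempered, by Lemma \ref{geom}.

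It costs nothing to work with vector valued functions. Let $M$ be a submodule of $\cc[z]^p$, let $\cm=M\co$ be the analytic sheaf it generates, and let $h$ be a section of $\co^p/\cm$ over $D$. An \emph{extension} of $h$ to an open set is a holomorphic map with values in $\cc^p$ which represents $h$ there. When $p=1$, $h$ is a holomorphic function on the subspace $X$ defined by the ideal $M$. For $0<r<1$ we set
$$|h|_r(\zeta)=\inf\Big\{\sup_{B(\zeta,r)}|H|:\ H\text{ is an extension of }h\text{ to }B(\zeta,r)\Big\}.$$
This is finite by Theorem B, and it vanishes when $B(\zeta,r)$ misses $X$. By Montel's theorem the infimum is attained and $|h|_r$ is lower semicontinuous.

\begin{theorem}\label{main}
Assume that $M$ is generated by elements of degree at most $d$. Let $0<q\le2$, let $0<r<1$ and let $w$ be $(A,N)$-tempered. Then $h$ has an extension $H$ to $D$ with $wH\in L^q(D)$ if and only if $w|h|_r\in L^q(D)$. Moreover
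$$C^{-1}\big\|w|h|_r\big\|_{L^q(D)}\le\inf_H\|wH\|_{L^q(D)}\le C\big\|w|h|_r\big\|_{L^q(D)},$$
where $C$ depends only on $n,p,d,q,r,A$ and $N$. When $q=2$, the extension can be chosen linear in $h$.
\end{theorem}

Thus $X$ may be singular, non-reduced, of mixed dimension and tangent to $bD$, and the constant depends neither on $D$ nor on the coefficients of the equations. The theorem also solves the division problem for polynomial generators, which was studied on strictly convex domains in \cite{AM3}.

\begin{corollary}\label{div}
Let $q,r,w$ be as above, let $P_1,\dots,P_p$ be polynomials and let $g\in\co(D)$. Denote by $\Lambda(\zeta)\in[0,+\infty]$ the infimum of $\sup_{B(\zeta,r)}|G|$ over the holomorphic solutions of $g=\sum P_jG_j$ on $B(\zeta,r)$. This equation has a holomorphic solution on $D$ with $wG\in L^q(D)$ if and only if $w\Lambda\in L^q(D)$.
\end{corollary}

Indeed, if $M$ is the module of relations between the $P_j$, then $\co^p/\cm$ is the ideal sheaf they generate, and $\Lambda$ is the corresponding $|g|_r$.
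\par\medskip

The proof of Theorem \ref{main} glues local extensions along a free resolution. This is the scheme of H\"ormander's cohomology with bounds \cite[Section 7.6]{Hor}, where one loses a power of the weight. To lose nothing we have to overcome two difficulties.

First, the balls $B(\zeta,r)$ may have any eccentricity. Seen in such a ball, fixed generators of $M$ can be almost linearly dependent. We therefore use all the elements of $M$ up to a suitable degree, with a norm which depends on $\zeta$, and we prove by compactness that division is then uniformly bounded. Limits of rescaled ideals are also used by Ding, Fang and Tang \cite{DFT}, in the ball and for questions of essential normality. See also \cite{Wan} for local division estimates in that setting.

Second, we must solve $\db$ in vector bundles carrying these variable norms, and we have no information on their curvature. We show that the norms are tempered, a property inherited by constant subspaces and quotients. A filtration by lines reduces the problem to one tempered weight, and such a weight is comparable to $e^{-\varphi}$ with $\varphi$ plurisubharmonic. The estimate of Donnelly and Fefferman \cite{DF} then applies. Since all tempered weights are allowed, the case $q<2$ follows from the case $q=2$ by extrapolation.
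\par\medskip

For hypersurfaces the condition can be made explicit with divided differences on discs, an idea which comes from \cite{AM1,AM2}. Let $X$ be the subspace defined by a function $f$ and let $h$ be holomorphic on $X\cap D$. We put
$$\Delta_rh(\zeta)=\sup\big|(h\circ\gamma)[t_1,\dots,t_k]\big|.$$
The supremum is taken over the affine maps $\gamma(t)=a+tv$ which send $\{|t|\le2\}$ into $B(\zeta,r)$ and satisfy $f\circ\gamma\not\equiv0$, and over the finite lists $t_1,\dots,t_k$ of zeros of $f\circ\gamma$ in $\{|t|<1\}$. A zero may be repeated up to its multiplicity, and $\sup\emptyset=0$.

\begin{theorem}\label{hyp}
Assume either that $f\not\equiv0$ is a polynomial, or that $D$ is bounded and $f$ is holomorphic near $\overline D$ and not identically zero on $D$. Let $q,r,w$ be as in Theorem \ref{main}. Then $h$ has an extension $H$ with $wH\in L^q(D)$ if and only if $w\Delta_rh\in L^q(D)$, and the smallest norm of an extension is comparable to $\|w\Delta_rh\|_{L^q(D)}$.
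\end{theorem}

None of the geometric hypotheses which \cite{AM2} puts on $X$ is needed. On the other hand, we do not treat $2<q<+\infty$, domains which are not $\cc$-convex, or non-algebraic subspaces of higher codimension. Some restriction on $q$ is unavoidable.

\begin{theorem}\label{poly}
Let $D$ be the unit polydisc of $\cc^5$, let $0<r<1$ and let
$$X=\{z:\ (z_1-z_2)(z_3-z_4)=1-z_5\}.$$
There exists $h\in\co(X\cap D)$ such that $|h|_r$ is bounded on $D$ and $h$ has no bounded holomorphic extension to $D$.
\end{theorem}

Section \ref{sres} constructs the resolution. Section \ref{sest} contains the estimates and the proof of Theorem \ref{main}. Theorem \ref{hyp} is proved in Section \ref{shyp}. In Section \ref{sex} we prove Theorem \ref{poly}, and we show that tempered weights cannot be replaced by general plurisubharmonic ones.

\section{Construction of the resolution}\label{sres}

We write $a\lesssim b$ when $a\le Cb$ with $C$ depending only on the numerical parameters of the statement, and $a\approx b$ when $a\lesssim b\lesssim a$. Lebesgue measure is $dV$, the unit disc is $\mathbb D$, and $\nu(\zeta)$ is the volume of $B(\zeta,1)$.

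\subsection{Geometry of the balls}
We use two facts on $\cc$-convex domains \cite[Section 2.3]{APS}. Every point outside $D$ lies on a complex hyperplane which misses $D$; in particular $D$ is pseudoconvex. The image of $D$ under a nonconstant complex affine function is simply connected. The following estimates are of the kind proved in \cite{NPZ}.

\begin{lemma}\label{geom}
Let $\zeta,z,x\in D$.
\begin{enumerate}[(i)]
\item $|\cdot|_\zeta$ is a norm, and $(1-|z-\zeta|_\zeta)|v|_z\le|v|_\zeta\le\lambda(\zeta,z)|v|_z$.
\item $\lambda(\zeta,x)\le\lambda(\zeta,z)\lambda(z,x)$.
\item There are linear forms $Q_1,\dots,Q_n$, depending on $\zeta$, such that $\max_j|Q_j(v)|\le|v|_\zeta\le\sum_j|Q_j(v)|$.
\item There is $K_\zeta\in\co(D)$ with $K_\zeta(\zeta)=1$ and $|K_\zeta|\le C_n\,\lambda(\zeta,\cdot)^{-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal Q_\zeta$ be the compact set of linear forms $Q$ such that $Q(y-\zeta)\ne1$ for all $y\in D$. The first fact gives $|v|_\zeta=\max_{Q\in\mathcal Q_\zeta}|Q(v)|$. This is a norm because $D$ contains no line. The left inequality in (i) follows from $B(\zeta,1)\subset D$ and the triangle inequality. The right one holds because $Q/(1-Q(z-\zeta))$ belongs to $\mathcal Q_z$ whenever $Q\in\mathcal Q_\zeta$. Statement (ii) follows from (i).

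Choose $Q_1,\dots,Q_n\in\mathcal Q_\zeta$ whose determinant has maximal modulus, and let $e_1,\dots,e_n$ be the dual basis. Cramer's rule gives $|Q(e_j)|\le1$ for all $Q\in\mathcal Q_\zeta$. Hence $|e_j|_\zeta=1$, and (iii) follows.

The function $\ell_j(y)=1-Q_j(y-\zeta)$ maps $D$ onto a simply connected domain $\Omega_j$ which omits $0$ and contains the disc $1+\mathbb D$. Let $s_j$ be the square root on $\Omega_j$ with $s_j(1)=1$. The set $s_j(\Omega_j)$ contains $1+\frac13\mathbb D$ and is disjoint from $-s_j(\Omega_j)$. So $|1+s_j|\ge\frac13$, and therefore $|1+s_j(\ell_j(y))|^2\gtrsim1+|Q_j(y-\zeta)|$. We take $K_\zeta=\prod_j4(1+s_j\circ\ell_j)^{-2}$.
\end{proof}

Let $E$ be a vector space of finite dimension. A Borel family of norms $(\|\cdot\|_z)_{z\in D}$ on $E$ is \emph{$(A,N)$-tempered} if $z\mapsto\|e\|_z$ is so for every $e\neq0$. If $r<1$ and $z\in B(\zeta,r)$, statement (i) shows that
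\begin{equation}\label{slow}
|v|_z\approx|v|_\zeta,\qquad\nu(z)\approx\nu(\zeta),\qquad\|e\|_z\approx\|e\|_\zeta
\end{equation}
for every tempered family. By homogeneity we also have
\begin{equation}\label{tail}
\int_D\lambda(\zeta,z)^{-2n-1}dV(z)\lesssim\nu(\zeta).
\end{equation}

\subsection{The covering}\label{cover}
Let $0<\eta\le1/100$ and choose a maximal family of disjoint balls $B(\zeta_i,\eta/10)$. By Lemma \ref{geom}(i), the balls $B(\zeta_i,\eta/2)$ cover $D$. Comparing volumes with \eqref{slow}, we see that a point lies in at most $C(n,\eta)$ of the balls $B(\zeta_i,1/2)$. Hence there is a locally finite smooth partition of unity $(\chi_i)$ with
$$\operatorname{supp}\chi_i\subset B(\zeta_i,\eta),\qquad|d\chi_i(z)v|\le C(n,\eta)|v|_z .$$
We write $I(z)=\{i:\ z\in\operatorname{supp}\chi_i\}$.

\subsection{A uniform division lemma}
We denote by $H^\infty(U,E)$ the space of bounded holomorphic maps from $U$ to $E$.

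\begin{lemma}\label{udiv}
Given $n,p,d$, there is an integer $m\ge d$ with the following property. For every submodule $M\subset\cc[x]^p$ generated in degree at most $d$, there are $P_1,\dots,P_m\in M$, of degree at most $m$ and bounded by $1$ on $\mathbb D^n$, and linear operators
$$T_1,\dots,T_m:\ H^\infty(\mathbb D^n,\cc^p)\to H^\infty(\tfrac1m\mathbb D^n,\cc)$$
of norm at most $m$, such that $F=\sum_l(T_lF)P_l$ on $\frac1m\mathbb D^n$ whenever $F$ is a section of $M\co$.
\end{lemma}

\begin{proof}
Suppose that for each $k\ge d$ some module $M^k$ fails to have the property with $m=k$. Let $S=\bigoplus S_j=\cc[x_0,x]$. Homogenize to degree $d$ the elements of $M^k$ of degree at most $d$, and let $N^k\subset S^p$ be the graded module they generate. For each $j\ge d$, setting $x_0=1$ in $N^k_j$ gives generators of $M^k$.

After a diagonal extraction, for every $j$ the dimension of $N_j^k$ is eventually constant and $N^k_j$ converges to a subspace $N_j$. Then $\bigoplus N_j$ is a graded submodule of $S^p$. It is finitely generated, so there is $e\ge d$ with $N_{e+j}=S_jN_e$ for all $j\ge0$. Take a basis of $N_e$ and bases of $N^k_e$ converging to it. They form the columns of $p\times s$ matrices $P$ and $P^k\to P$.

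Choose generators of the relations between the columns of $P(1,x)$ and homogenize them to a common degree $e'$. They form an $s\times t$ matrix $R$ with $PR=0$. On $S_{e'}^s$, the maps $P^k$ and $P$ have images $N^k_{e+e'}$ and $N_{e+e'}$, which have the same dimension for large $k$. Their kernels therefore converge, and there are matrices $R^k\to R$ with entries in $S_{e'}$ such that $P^kR^k=0$. From now on we set $x_0=1$.

Since $\co$ is flat over the polynomials, $\co^t\xrightarrow{R}\co^s\xrightarrow{P}\co^p$ is exact, and it can be continued to a finite free resolution. We apply Douady's theorem on privileged neighborhoods \cite[\S7]{Dou}. It gives a compact polycylinder $K\subset\mathbb D^n$, which is a neighborhood of $0$, on which this resolution splits as a complex of Banach spaces. Precisely, let $\mathcal B$ be the space of functions continuous on $K$ and holomorphic inside. There are bounded linear maps $\sigma:\mathcal B^p\to\mathcal B^s$ and $\tau:\mathcal B^s\to\mathcal B^t$ with $\sigma P+R\tau=\mathrm{id}$.

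The operators $U_k=\sigma P^k+R^k\tau$ tend to the identity in norm. If $P^kG=0$, then $U_kG=R^k\tau G$ lies in $\ker P^k$. So $U_k$ preserves $\ker P^k$, and so does the Neumann series $U_k^{-1}$ for large $k$.

Let $F$ be a bounded section of $M^k\co$ on $\mathbb D^n$. By Theorem B, $F=P^kG$ with $G$ holomorphic on $\mathbb D^n$. On $K$ we have $G=U_k^{-1}\sigma F+U_k^{-1}R^k\tau G$, and the last term lies in $\ker P^k$. Hence
$$F=P^k\,U_k^{-1}\sigma F\quad\text{on }K.$$
The degrees and the coefficients of $P^k$, and the norms of $U_k^{-1}\sigma$, are bounded independently of $k$. After dividing $P^k$ by a constant and adding zero columns, we see that $M^k$ has the property with $m=k$ when $k$ is large. This is a contradiction.
\end{proof}

\subsection{The resolution}
\begin{proposition}\label{res}
Let $M$ be as in Theorem \ref{main}. There are finite dimensional spaces $E_0=\cc^p,E_1,\dots,E_n$ with tempered norms, the norm on $E_0$ being the Euclidean one, and holomorphic maps $\delta_j:D\to\operatorname{Hom}(E_j,E_{j-1})$ with the following properties.
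\begin{enumerate}[(i)]
\item $\|\delta_j(z)e\|_z\le\|e\|_z$, $\delta_{j-1}\delta_j=0$ and $\cm=\delta_1(\co\otimes E_1)$.
\item For each $\rho\in\,]0,1[$ there are $\rho'\in\,]0,\rho[$ and linear operators
$$L_{j,\zeta}:\ H^\infty(B(\zeta,\rho),E_{j-1})\to H^\infty(B(\zeta,\rho'),E_j),\qquad\zeta\in D,$$
with $\sup\|L_{j,\zeta}F\|_\zeta\lesssim\sup\|F\|_\zeta$, such that $\delta_jL_{j,\zeta}F=F$ whenever $F$ is a cycle.
\end{enumerate}
Here a cycle is a section of $\cm$ if $j=1$, and a map with $\delta_{j-1}F=0$ if $j\ge2$. The dimensions, the radius $\rho'$ and all the constants are controlled by $n,p,d$ and $\rho$.
\end{proposition}

\begin{proof}
Put $M_1=M$. Suppose that we have constructed $E_{j-1}$ and a submodule $M_j\subset\cc[z]\otimes E_{j-1}$ generated in controlled degree. Let $m$ be the corresponding integer of Lemma \ref{udiv}. We define
$$E_j=\{P\in M_j:\ \deg P\le m\},\qquad\delta_j(z)P=P(z),\qquad\|P\|_\zeta=\sup_{x\in B(\zeta,1)}\|P(x)\|_\zeta .$$
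Let $M_{j+1}$ be the kernel of $\delta_j$ on $\cc[z]\otimes E_j$. By Hermann's theorem \cite{Her}, the relations of a polynomial matrix are generated in a degree bounded in terms of its size, its degree and $n$. So the induction continues, and (i) is clear.

A polynomial map of degree at most $m$ with values in a normed space satisfies
\begin{equation}\label{bern}
\sup_{B(\zeta,R)}\|P\|\le(R/\rho)^m\sup_{B(\zeta,\rho)}\|P\|,\qquad R\ge\rho,
\end{equation}
as one sees on the lines through $\zeta$. Lemma \ref{geom}(i) gives $B(z,1)\subset B(\zeta,2\lambda)$ with $\lambda=\lambda(\zeta,z)$. If the norms on $E_{j-1}$ are $(A,N)$-tempered, we get
$$\|P\|_z\le A\lambda^N\sup_{x\in B(\zeta,2\lambda)}\|P(x)\|_\zeta\le A\lambda^N(2\lambda)^m\|P\|_\zeta .$$
Thus the norms on $E_j$ are tempered.

For (ii), we use the coordinates $x_l=\frac n\rho Q_l(z-\zeta)$ given by Lemma \ref{geom}(iii), so that $B(\zeta,\rho/n)\subset\{x\in\mathbb D^n\}\subset B(\zeta,\rho)$. We also use a basis of $E_{j-1}$ in which $\|\cdot\|_\zeta$ is comparable to the Euclidean norm. These changes preserve degrees, so Lemma \ref{udiv} applies to $M_j$. It gives elements $P_l\in E_j$, with $\|P_l\|_\zeta\lesssim1$ by \eqref{bern}, and operators $T_l$. We put $L_{j,\zeta}F=\sum_l(T_lF)\otimes P_l$. By flatness, the cycles are exactly the sections of $M_j\co$, and (ii) follows.
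\end{proof}

\section{Estimates of the extension}\label{sest}

\subsection{The $\db$-equation with tempered norms}
Let $E$ carry a tempered family of norms. For an $E$-valued $(0,s)$-form $\alpha$, we denote by $\|\alpha\|_z$ the supremum of $\|\alpha(z)(\bar v_1,\dots,\bar v_s)\|_z$ over $|v_l|_z\le1$, and we put $\|\alpha\|^2=\int_D\|\alpha\|_z^2\,dV(z)$.

\begin{proposition}\label{dbar}
Let the norms on $E$ be $(A,N)$-tempered and let $1\le s\le n$. For every smooth $\db$-closed $E$-valued $(0,s)$-form $\alpha$ with $\|\alpha\|<\infty$, there is a smooth $u$ with $\db u=\alpha$ and $\|u\|\le C\|\alpha\|$. The constant depends only on $n,\dim E,A$ and $N$.
\end{proposition}

\begin{proof}
\emph{First step: the metric.} Let $\kappa$ be the Bergman kernel of $D$ on the diagonal, $\phi=\log\kappa$ and $\omega=i\partial\db\phi$. We recall why
\begin{equation}\label{berg}
|v|_{\omega(\zeta)}\approx|v|_\zeta\qquad\text{and}\qquad|\partial\phi|_\omega\lesssim1 ;
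\end{equation}
compare \cite{NPZ,Zim}. If $g\in\co(D)$ has $L^2$ norm $1$, Cauchy's inequalities on $B(\zeta,1)$ give $|g(\zeta)|^2\lesssim1/\nu(\zeta)$ and $|dg(\zeta)v|^2\lesssim|v|_\zeta^2/\nu(\zeta)$. By \eqref{tail}, the functions $K_\zeta^{n+1}$ and $Q_j(\cdot-\zeta)K_\zeta^{n+2}$ have squared norm $\lesssim\nu(\zeta)$. The extremal characterizations of $\kappa$ and $\omega$ then yield $\kappa\approx1/\nu$ and the first half of \eqref{berg}. The second half is the bound on $dg(\zeta)$ applied to the normalized reproducing kernel at $\zeta$.

\emph{Second step: the case $\dim E=1$.} The norm is now given by a tempered weight $w$. Let $\varphi$ be the upper semicontinuous regularization of
$$z\mapsto\sup_{\zeta\in D}\ \log\frac{|K_\zeta(z)|^{2N}}{w(\zeta)^2}.$$
We have $|K_\zeta(z)|^N/w(\zeta)\lesssim1/w(z)$ for all $\zeta$, with equality of the two sides for $\zeta=z$. With \eqref{slow}, this shows that $\varphi$ is plurisubharmonic and $e^{-\varphi}\approx w^2$.

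By \eqref{berg}, what we need is the Donnelly--Fefferman estimate with weight $\varphi$. We recall the argument of \cite{BC}. By exhaustion, regularization and weak limits, we may work on a relatively compact pseudoconvex subdomain and assume $\varphi$ smooth near its closure. Forms are measured with $\omega$ and integrated against $dV$. Let $u$ be the minimal solution of $\db u=\alpha$ in $L^2(e^{-\varphi-\varepsilon\phi})$. Then $ue^{\varepsilon\phi}$ is orthogonal to the closed forms in $L^2(e^{-\varphi-2\varepsilon\phi})$. The curvature of this last weight is at least $2\varepsilon\omega$, so H\"ormander's estimate for $(n,s)$-forms \cite[Th\'eor\`eme 4.1]{Dem1} gives
$$\int|u|_\omega^2e^{-\varphi}dV\le\frac1{2\varepsilon}\int|\alpha+\varepsilon\,\db\phi\wedge u|_\omega^2e^{-\varphi}dV .$$
For $\varepsilon=\varepsilon(n)$ small, the term containing $u$ on the right is absorbed.

We thus have a solution on $D$ with $\|u\|\lesssim\|\alpha\|$. We replace it by the minimal solution for $\omega$ and the smooth weight $\sum\chi_iw(\zeta_i)^2\approx w^2$, where $(\chi_i)$ is the partition of Subsection \ref{cover} with $\eta=1/100$. This solution is smooth by elliptic regularity.

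\emph{Third step: induction on $\dim E$.} Choose a line $E'\subset E$ and put $E''=E/E'$. The induced norms on $E'$ and $E''$ are $(A,N)$-tempered. By the Hahn--Banach theorem, the quotient map has a linear section $\sigma_i:E''\to E$ of norm at most $2$ for $\|\cdot\|_{\zeta_i}$. Then $\sigma=\sum\chi_i\sigma_i$ is a smooth section. By \eqref{slow}, both $\sigma$ and $\db\sigma$ are bounded, and $\db\sigma$ takes its values in $\operatorname{Hom}(E'',E')$.

Let $\alpha''$ be the image of $\alpha$ in $E''$. By induction we solve $\db u''=\alpha''$. The form
$$\alpha'=\alpha-\db(\sigma u'')=\alpha-\sigma\alpha''-\db\sigma\wedge u''$$
is smooth, closed and $E'$-valued, and $\|\alpha'\|\lesssim\|\alpha\|$. We solve $\db u'=\alpha'$ by the second step and take $u=u'+\sigma u''$.
\end{proof}

\subsection{$L^2$ extension}
With the notation of Proposition \ref{res}, we put $r_0=r/2$ and $r_j=(r_{j-1}/2)'$ for $1\le j\le n$. We use the covering of Subsection \ref{cover} with $\eta=r_n/100$; note that it does not depend on the weight. By Lemma \ref{geom}(i),
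\begin{equation}\label{nest}
B(\zeta_i,r_j/2)\subset B(\zeta_l,r_j)\qquad\text{if }\operatorname{supp}\chi_i\cap\operatorname{supp}\chi_l\neq\emptyset .
\end{equation}
Let $a_i=|h|_{r_0}(\zeta_i)$, and let $H_i$ be an extension of $h$ to $B(\zeta_i,r_0)$ bounded by $a_i$.

\begin{proposition}\label{l2}
Let $w$ be any tempered weight such that $\sum a_i^2w(\zeta_i)^2\nu(\zeta_i)$ is finite. Then $h$ has an extension $H$ to $D$ with
$$\int_D|H|^2w^2\,dV\lesssim\sum_ia_i^2w(\zeta_i)^2\nu(\zeta_i).$$
\end{proposition}

\begin{proof}
Write $L_{j,i}$ for the operator $L_{j,\zeta_i}$ associated with $\rho=r_{j-1}/2$. For $0\le j\le n$ and $z$ near $\zeta$ we set
$$\Phi_j(\zeta,z)=\sum_{i_0,\dots,i_j\in I(\zeta)}\chi_{i_j}(\zeta)\,\db\chi_{i_{j-1}}(\zeta)\wedge\dots\wedge\db\chi_{i_0}(\zeta)\ \big(L_{j,i_j}\cdots L_{1,i_1}H_{i_0}\big)(z).$$
The compositions make sense by \eqref{nest}. This is a smooth $E_j$-valued $(0,j)$-form in $\zeta$. It is holomorphic in $z$ on $B(\zeta_i,r_j/2)$ for each $i\in I(\zeta)$, and
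$$\Phi_j(\zeta,\cdot)=\sum_{i\in I(\zeta)}\chi_i(\zeta)\,L_{j,i}\big(\db_\zeta\Phi_{j-1}(\zeta,\cdot)\big).$$

We claim that
\begin{equation}\label{zig}
\delta_j(z)\Phi_j(\zeta,z)=\db_\zeta\Phi_{j-1}(\zeta,z),\qquad1\le j\le n.
\end{equation}
By Proposition \ref{res}(ii), it suffices to check that for fixed $\zeta$ the coefficients of $\db_\zeta\Phi_{j-1}(\zeta,\cdot)$ are cycles. For $j=1$ this holds because $\sum\db\chi_i=0$ and all the $H_i$ represent $h$. For $j\ge2$, induction gives $\delta_{j-1}\db_\zeta\Phi_{j-1}=\db_\zeta\db_\zeta\Phi_{j-2}=0$ for $z$ near $\zeta$, hence on each ball $B(\zeta_i,r_{j-1}/2)$ by analytic continuation.

Put $\psi_j(z)=\Phi_j(z,z)$. Since $\Phi_j$ is holomorphic in its second variable, \eqref{zig} gives $\db\psi_j=\delta_{j+1}\psi_{j+1}$ for $j<n$, while $\db\psi_n=0$ for degree reasons. By \eqref{slow} and the bounded overlap of the covering,
$$\|\psi_j\|_z\lesssim\sum_{i\in I(z)}a_i,\qquad\text{so}\qquad\int_D\|\psi_j\|_z^2\,w^2dV\lesssim\sum_ia_i^2w(\zeta_i)^2\nu(\zeta_i).$$

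The norms $w(z)\|\cdot\|_z$ on $E_j$ are tempered. Using Proposition \ref{dbar} with these norms, we solve successively
$$\db u_n=\psi_n,\qquad\db u_j=\psi_j-\delta_{j+1}u_{j+1}\quad(j=n-1,\dots,1).$$
Each right-hand side is closed because $\delta_{j+1}\delta_{j+2}=0$. It obeys the same bound as the $\psi_j$ because the $\delta_j$ are contractions. Then
$$H=\psi_0-\delta_1u_1$$
is holomorphic and satisfies the required estimate.

It remains to see that $H$ represents $h$. Let $z_0\in D$ and $l\in I(z_0)$. Near $z_0$ we have $H-H_l=\sum\chi_i(H_i-H_l)-\delta_1u_1$. This is a combination of sections of $\cm$ with smooth coefficients. Taking the holomorphic part of the Taylor series at $z_0$, we find that $H-H_l$ belongs to $\cm_{z_0}\cc[[z-z_0]]$. Since $\cc[[z-z_0]]$ is faithfully flat over $\co_{z_0}$, it belongs to $\cm_{z_0}$.
\end{proof}

\subsection{$L^q$ extension}
\begin{proof}[Proof of Theorem \ref{main}]
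Let $H$ be an extension of $h$ to $D$. The submean value inequality gives
$$|h|_r(\zeta)^q\le\sup_{B(\zeta,r)}|H|^q\lesssim\frac1{\nu(\zeta)}\int_{B(\zeta,(1+r)/2)}|H|^q\,dV .$$
We multiply by $w(\zeta)^q$ and integrate. By \eqref{slow} and Fubini's theorem we get $\|w|h|_r\|_{L^q}\lesssim\|wH\|_{L^q}$.

Conversely, assume that $w|h|_r\in L^q(D)$ and $h\neq0$. If $\zeta\in B(\zeta_i,\eta)$, then $B(\zeta_i,r_0)\subset B(\zeta,r)$, so $a_i\le|h|_r(\zeta)$. With $b_i=a_iw(\zeta_i)$ we obtain
$$\Sigma:=\sum_ib_i^q\,\nu(\zeta_i)\lesssim\big\|w|h|_r\big\|^q_{L^q}.$$
For $q=2$ we conclude by Proposition \ref{l2}. The extension of minimal norm is obtained by an orthogonal projection, so it is linear in $h$.

For $q<2$ we build a weight from the data, in the manner of Rubio de Francia. Let $\beta=(2n+1)/q$ and
$$\mu(z)=\sup_i\ b_i\,\lambda(\zeta_i,z)^{-\beta}>0 .$$
By \eqref{tail}, $\int_D\mu^q\,dV\lesssim\Sigma$. By Lemma \ref{geom}(ii), $\mu(\zeta)\le\lambda(\zeta,z)^\beta\mu(z)$. Hence $\mu$ is finite everywhere and $1/\mu$ is $(1,\beta)$-tempered. The weight $\tilde w=w\mu^{q/2-1}$ is therefore tempered with controlled constants. Since $\mu(\zeta_i)\ge b_i$, we have $\sum a_i^2\tilde w(\zeta_i)^2\nu(\zeta_i)\le\Sigma$. Proposition \ref{l2} gives an extension $H$ with $\int|wH|^2\mu^{q-2}dV\lesssim\Sigma$, and by H\"older's inequality
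$$\int_D|wH|^q\,dV\le\Big(\int_D|wH|^2\mu^{q-2}dV\Big)^{q/2}\Big(\int_D\mu^q\,dV\Big)^{1-q/2}\lesssim\Sigma .\qedhere$$
\end{proof}

\section{Hypersurfaces and divided differences}\label{shyp}

Let $f$ be as in Theorem \ref{hyp} and put $\|f\|_\zeta=\sup_{B(\zeta,1)}|f|$. In this section the constants depend on the degree of $f$ in the polynomial case, and on $f$ and $D$ otherwise.

\begin{lemma}\label{doub}
There are $C$ and $N$ such that, for $\zeta\in D$, $0<\rho\le1$ and $R\ge\rho$,
$$\sup_{D\cap B(\zeta,R)}|f|\le C(R/\rho)^N\sup_{B(\zeta,\rho)}|f| .$$
\end{lemma}

\begin{proof}
For a polynomial this is \eqref{bern}. In the other case we use Bautin's classical argument. Write $f(a+tv)=\sum c_k(a,v)t^k$. For $\varepsilon>0$ small, $|c_k|\le C3^{-k}$ on a fixed neighborhood of the compact set $\overline D\times\{|v|\le\varepsilon\}$. An increasing sequence of coherent ideals is locally stationary. So on a polydisc around any point of this set, every $c_k$ lies in the ideal generated by $c_0,\dots,c_{k_0}$ for some $k_0$. Theorem B and the open mapping theorem give $|c_k|\le C3^{-k}\max_{j\le k_0}|c_j|$ on a smaller polydisc. By compactness and Cauchy's inequalities,
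\begin{equation}\label{dbl}
\sup_{|t|\le2}|f(a+tv)|\le C\sup_{|t|\le1}|f(a+tv)|,\qquad a\in\overline D,\ |v|\le\varepsilon .
\end{equation}

Let $x\in D\cap B(\zeta,R)$, $x\neq\zeta$, and let $\ell$ be the complex line through $\zeta$ and $x$. The disc $B(\zeta,\rho)\cap\ell$ has Euclidean radius at least $\rho|x-\zeta|/R$. At most $1+\log_2(R/\rho)$ applications of \eqref{dbl} bound $f$ on the disc of radius $\min(|x-\zeta|,\varepsilon)$ about $\zeta$ in $\ell$. Since $D\cap\ell$ is connected and $D$ is bounded, $\zeta$ is joined to $x$ in $D\cap\ell$ by a chain of boundedly many points with steps at most $\varepsilon$. Each step costs one more application of \eqref{dbl}.
\end{proof}

\begin{lemma}\label{wei}
For $0<\rho<1$ there are $c\in\,]0,\rho[$ and $k_0$ with the following property. For each $\zeta\in D$ there is a vector $v$ such that, for all $z\in B(\zeta,c)$:
\begin{enumerate}[(i)]
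\item $z+tv\in B(\zeta,\rho)$ for $|t|\le2$;
\item $|f(z+tv)|\ge c\|f\|_\zeta$ for $|t|=1$;
\item $t\mapsto f(z+tv)$ has at most $k_0$ zeros in $\mathbb D$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the coordinates $x_l=\frac{4n}\rho Q_l(z-\zeta)$. The functions $f/\|f\|_\zeta$ are bounded by $1$ on $4\mathbb D^n$, and by Lemma \ref{doub} their suprema on $\mathbb D^n$ are bounded below. As $\zeta$ varies (and $f$ too, in the polynomial case), they form a family whose closure in $\co(4\mathbb D^n)$ is compact and does not contain $0$. For $g$ in this closure, choose $v\in\mathbb D^n$ such that $g(tv)\ne0$ for $|t|=1$. A lower bound on this circle and the number of zeros inside it persist when $g$ and the base point move slightly. A finite covering completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hyp}]
We first check that the conclusion of Proposition \ref{res} holds for $\cm=f\co$. Take $E_0=\cc$, $E_1=\cc f$ with the norms $\|f\|_\zeta$, $\delta_1(z)f=f(z)$, and $E_j=0$ for $j\ge2$. The norms are tempered by Lemma \ref{doub}, since $B(z,1)\subset D\cap B(\zeta,2\lambda(\zeta,z))$. With $v$ as in Lemma \ref{wei}, the operator
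$$L_{1,\zeta}F(z)=\Big(\frac1{2i\pi}\int_{|t|=1}\frac{F(z+tv)}{f(z+tv)}\frac{dt}t\Big)\otimes f,\qquad z\in B(\zeta,c),$$
has the required properties. Section \ref{sest} uses nothing else about $\cm$, so the conclusion of Theorem \ref{main} holds for $X$ and every radius. The function $\Delta_rh$ is lower semicontinuous, and it now suffices to find $c>0$ such that
$$\tfrac1{k_0}|h|_c\le\Delta_rh\le2|h|_r .$$

Let $F$ be an extension of $h$ to $B(\zeta,r)$. The right inequality follows from
$$(h\circ\gamma)[t_1,\dots,t_k]=\frac1{2i\pi}\int_{|t|=2}\frac{F(\gamma(t))\,dt}{(t-t_1)\cdots(t-t_k)} .$$
For the left one, apply Lemma \ref{wei} with $\rho=r$. For $z\in B(\zeta,c)$, let $t_1,\dots,t_k$ be the zeros in $\mathbb D$ of $f\circ\gamma_z$, where $\gamma_z(t)=z+tv$. The polynomial $\pi_z(t)=\prod(t-t_j)$ depends holomorphically on $z$, and $\pi_z(0)$ equals $f(z)$ times a nonvanishing holomorphic function. Hence
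$$\tilde F(z)=F(z)-\frac{\pi_z(0)}{2i\pi}\int_{|t|=1}\frac{F(z+tv)}{\pi_z(t)}\frac{dt}t$$
is an extension of $h$ to $B(\zeta,c)$. It is the value at $t=0$ of the polynomial interpolating $F\circ\gamma_z$ at $t_1,\dots,t_k$. Newton's formula gives
$$\tilde F(z)=\sum_{j=1}^k(h\circ\gamma_z)[t_1,\dots,t_j]\prod_{l<j}(-t_l),$$
so $|\tilde F|\le k_0\Delta_rh(\zeta)$.
\end{proof}

\section{Two counterexamples}\label{sex}

\subsection{Case $q=+\infty$}
In the polydisc, $B(\zeta,r)$ is the product of the discs of center $\zeta_j$ and radius $r(1-|\zeta_j|)$. We construct functions with many independent frequencies, of which a ball meeting $X$ sees only a bounded number.

\begin{proof}[Proof of Theorem \ref{poly}]
The functions $h$ with $\sup_D|h|_r<\infty$ form a Banach space, as one sees by summing local extensions. If they all had bounded extensions, the open mapping theorem would give a uniform bound. We show that there is none.

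For $a,b\in\mathbb D$ put
$$p_N(a,b)=\frac1{N+1}\sum_{i=0}^Na^ib^{N-i},\qquad\sigma(a,b)=|a-b|+(1-|a|)+(1-|b|).$$
We have $p_N(a,a)=a^N$, $|p_N|\le\max(|a|,|b|)^N$ and $|p_N|\le2/(N|a-b|)$. Hence $|p_N|\le9/(1+N\sigma)$.

Fix integers $K\ge8$ and $J\ge1$, and put $N_j=K^j$, $N_j'=K^{J+1-j}$ and $s=K^{-J-2}$. Thus $N_jN'_j=1/(Ks)$. We define
$$F(z)=\frac{s(1-z_5)}{(1+s-z_5)^2}\sum_{j=1}^Jp_{N_j}(z_1,z_2)\,p_{N'_j}(z_3,z_4),\qquad h=F|_X .$$
Write $\sigma_1=\sigma(z_1,z_2)$ and $\sigma_2=\sigma(z_3,z_4)$. The terms of the sum with $N_j\sigma_1\ge1$ or $N_j'\sigma_2\ge1$ are dominated by two geometric series. There are at most $2+\log_2^+(s/(\sigma_1\sigma_2))$ other terms. Therefore, with constants independent of $K$ and $J$,
\begin{equation}\label{F}
|F(z)|\lesssim\min\Big(1,\frac{|1-z_5|}s\Big)\Big(1+\log_2^+\frac s{\sigma_1\sigma_2}\Big).
\end{equation}

Suppose that $z$ and a point $x\in X$ lie in the same ball $B(\zeta,r)$. Then $|z_j-x_j|\lesssim\min(1-|z_j|,1-|x_j|)$ for all $j$, so
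$$|1-z_5|\lesssim|1-x_5|=|x_1-x_2||x_3-x_4|\lesssim\sigma_1\sigma_2 .$$
By \eqref{F}, $F$ is bounded on every ball which meets $X$. Thus $\sup_D|h|_r\lesssim1$.

Now let $H$ be an extension of $h$ with $|H|\le M$. Fix $j$ and points $a,b$ with $|a|=1-1/N_j$ and $|b|=1-1/N_j'$. Consider
$$G(u,v)=(H-F)(a+u,a,b+v,b,1-s),\qquad|u|\le\frac1{2N_j},\quad|v|\le\frac1{2N'_j}.$$
On this bidisc $\sigma_1\sigma_2\ge Ks$, so \eqref{F} gives $|G|\le M+C_0$ with $C_0$ absolute. Since $G$ vanishes on $\{uv=s\}$, the quotient $G/(uv-s)$ is holomorphic. On the distinguished boundary $|uv-s|\ge Ks/4-s\ge Ks/8$. The maximum principle yields
$$|G(0,0)|\le8(M+C_0)/K .$$

Let $c_j$ be the coefficient of $a^{N_j}b^{N_j'}$ in $H(a,a,b,b,1-s)$. The corresponding coefficient for $F$ is $1/4$. Since $(1-1/N)^N\ge1/4$ for $N\ge2$, Cauchy's inequality gives $|c_j-\frac14|\le128(M+C_0)/K$. If $M+C_0\le K/1024$, then $|c_j|\ge1/8$ for all $j$, and Parseval's formula gives $M^2\ge J/64$. In all cases
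$$M\ge\min\big(K/1024-C_0,\ \sqrt J/8\big),$$
which tends to infinity with $K$ and $J$.
\end{proof}

\subsection{Plurisubharmonic weights}
When $D$ is bounded, the balls $B(\zeta,r)$ have Euclidean diameter at most $2r\operatorname{diam}D$. Theorem \ref{main} with $r$ small therefore shows that $L^q$ extensions given near each point of $\overline D$ can be replaced by a global one, with a bound. The Ohsawa--Takegoshi theorem allows any plurisubharmonic weight, but this localization does not, even for a line in the bidisc.

Let $D=\mathbb D^2$, $X=\{z_2=0\}$, $h_k=z_1^{k-1}$, $\varepsilon=(3/4)^{2k}$ and
$$\varphi_k=\tfrac32\log\big(|z_2-z_1^k|^2+\varepsilon^2\big).$$
The function $z_1^{k-1}$ extends $h_k$ to $D\cap\{|z_1|<3/4\}$, and $(z_1^k-z_2)/z_1$ extends it to $D\cap\{|z_1|>1/2\}$. Integrating first in $z_2$, we see that their norms in $L^2(e^{-\varphi_k})$ on these sets are bounded independently of $k$.

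On the other hand, $\varphi_k$ is invariant under $z\mapsto(e^{i\theta}z_1,e^{ik\theta}z_2)$, and $z_1^{k-1}$ is the only monomial of weight $k-1$ for this action. By orthogonality, every extension $H$ of $h_k$ to $D$ satisfies
$$\int_D|H|^2e^{-\varphi_k}dV\ge\int_D|z_1|^{2k-2}e^{-\varphi_k}dV\gtrsim\frac1{k\varepsilon},$$
and the right-hand side tends to infinity with $k$.

\end{document}
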